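\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ID}{I\Delta_0}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\PHP}{\mathrm{PHP}}

\title{Amplifying the weak pigeonhole principle in $\ID$,\\ with an application to the infinitude of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that $\ID$, without any growth axiom, turns an injection of $n+n/\log^c n$ pigeons into $n$ holes into an injection of $z^2$ pigeons into $z$ holes, for some $z\le n^{98}$. The usual forms of the weak pigeonhole principle are therefore equivalent over $\ID$. It follows that, for every $k$, the infinitude of primes is provable in $\ID$ from the totality of $x^{\log^{(k)}x}$, where $\log^{(k)}$ is the $k$ times iterated logarithm. It also follows that the pigeonhole principle with $2n$ pigeons and $n$ holes has bounded depth Frege proofs of size $n^{O(\log^{(k)}n)}$. The best earlier exponents known to us, due to Atserias, are fractional powers of the logarithm. Whether $\ID$ alone proves the infinitude of primes is not settled here.
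\end{abstract}

\section{Introduction}

\subsection{Bounded arithmetic}
Parikh's theory $\ID$ \cite{Par} is arithmetic with induction for bounded formulas only. Its provably total functions have polynomial growth. Japaridze \cite{cla11,baby} argues that weak theories of this kind pay for their control over complexity by losing ordinary arithmetical knowledge. His clarithmetics avoid the loss by keeping all of Peano arithmetic and restricting only the constructive operators.

How much is actually lost is one of the oldest questions about weak arithmetics. Its standard test case is Wilkie's problem \cite{Wil}: does $\ID$ prove that there are infinitely many primes? Euclid's argument multiplies all primes below a given bound, and that product is too large for $\ID$. Progress on the problem is measured by how slowly a function may grow while its totality still yields a proof.

\subsection{The weak pigeonhole principle}
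Following the work of Woods \cite{Woo}, Paris, Wilkie and Woods \cite{PWW} derived the infinitude of primes from a weak pigeonhole principle. They studied two forms of it.
\begin{itemize}
\item The \emph{square form} forbids injections of $z^2$ pigeons into $z$ holes. They proved it from the totality of $x^{\log^{(k)}x}$, for any fixed $k$.
\item The \emph{linear form} forbids injections of $(1+\varepsilon)n$ pigeons into $n$ holes. They proved it from the totality of $x^{\log x}$.
\end{itemize}
The proof about primes needs the linear form. Atserias \cite{Ats} lowered the growth required for it to $x^{(\log x)^{\delta}}$, for any fixed $\delta>0$. A large gap between the two forms remained.

\subsection{The present result}
We close that gap by proving the two forms equivalent over $\ID$. The equivalence holds in the presence of extra relation symbols, and even when $\varepsilon$ is as small as $1/\log^c n$. Consequently the linear form, the infinitude of primes and Lagrange's four square theorem all follow from the totality of $x^{\log^{(k)}x}$. In propositional terms, the pigeonhole principle with $2n$ pigeons and $n$ holes has proofs of constant depth and size $n^{O(\log^{(k)}n)}$. It also has proofs of depth $O(\log^* n)$ with polynomially many distinct subformulas.

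This falls short of solving Wilkie's problem: we do not prove the square form in $\ID$. The paper addresses the question behind Japaridze's comparison of the two approaches, and proves nothing about the clarithmetics themselves.

\subsection{Related work}
Ajtai \cite{Ajt} showed that the principle with $n+1$ pigeons is unprovable in $\ID(R)$. Maciel, Pitassi and Woods \cite{MPW} gave very shallow proofs of size $n^{O(\log n)}$ for $2n$ pigeons. Atserias \cite{Ats} obtained size $n^{O(d(\log n)^{2/d})}$ at depth $O(d)$. Buresh-Oppenheim et al.\ \cite{BBPRS} proved quasipolynomial lower bounds for $n+n/\log^c n$ pigeons when $c$ is large relative to the depth, so the depth of our proofs has to grow with $c$. Amplification by iterating the injection is standard in theories that contain $x^{\log x}$; see Thapen \cite{Tha} and, for its limits over weaker bases, Je\v{r}\'abek \cite{Jer07}.

Three ingredients of our proof are borrowed. Estimating sizes by hashing goes back to Sipser \cite{Sip} and Stockmeyer \cite{Sto}, and was developed in bounded arithmetic by Je\v{r}\'abek \cite{Jer09}. Counting sets of polylogarithmic size by bounded formulas is due to Paris and Wilkie \cite{PW87}. Lemma \ref{compress} is an entropy compression argument in the manner of Moser \cite{Mos}. In addition, Section \ref{square} reproves the theorem of \cite{PWW} on the square form. What we claim as new is the covering of Lemma \ref{cover} and its use for amplification.

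\subsection{Differences with earlier proofs}
The earlier proofs of the linear form compose the given injection $f$ with itself about $\log n$ times. Every intermediate value has $\log n$ bits, and the growth axiom is needed to quantify over them.

Our amplification never applies $f$ to a value of $f$. It uses $f$ to compress a different object, a tuple of hash seeds. One compression step rewrites only $O(\log\log n)$ bits of the tuple and saves a constant fraction of those bits. So a process that saves $\Omega(\log n)$ bits has a record of $O(\log n)$ bits, and a bounded quantifier can range over such records.

\subsection{How to read this paper}
Section \ref{system} states the main theorem. Section \ref{boot} prepares the counting that $\ID$ can do unaided. Section \ref{cons} draws the consequences, and Sections \ref{amp} and \ref{square} prove the theorem.

Apart from textbook material, the proof of the main theorem cites only Fact \ref{pww}. The consequences additionally use the Paris--Wilkie translation and a result of Berarducci and Intrigila. Both are stated where they are needed.

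\section{The system}\label{system}

\subsection{Language and axioms}
The language has $0,1,+,\times,\le$ and a finite, possibly empty, list $R$ of further relation symbols. A formula is $\Delta_0$ if all of its quantifiers are bounded by terms. The theory $\ID(R)$ has the axioms for the nonnegative part of a discretely ordered ring, and induction for $\Delta_0$ formulas with parameters. When $R$ is empty we write $\ID$.

We write $[a]$ for $\{0,\dots,a-1\}$ and $|a|$ for the binary length of $a$. Put $|a|_1=|a|$ and $|a|_{k+1}=|\,|a|_k\,|$. The graph of exponentiation and the digits of a number in any base have $\Delta_0$ definitions whose basic laws are provable in $\ID$ \cite[Chapter V]{HP}. For $k\ge1$, let $G_k$ be the axiom
\[\forall x\ \bigl(x^{|x|_k}\text{ exists}\bigr).\]

\subsection{The principles}
For a $\Delta_0$ formula $\varphi(u,v)$, possibly with parameters, $\Inj_\varphi(a,b)$ says that $\varphi$ defines an injective function from $[a]$ into $[b]$. We consider the following schemes, in which $\varphi$ ranges over $\Delta_0$ formulas and $c\ge0$ is a standard integer:
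\begin{align*}
W_{\rm sq}:&\qquad z\ge2\ \to\ \neg\Inj_\varphi(z^2,z),\\
W_c:&\qquad n\ge1\ \to\ \neg\Inj_\varphi\bigl(n+\lceil n/|n|^c\rceil,\ n\bigr).
\end{align*}
Thus $W_0$ concerns $2n$ pigeons, and $W_1$ implies the linear form for every fixed rational $\varepsilon>0$.

\subsection{Main result}
\begin{thm}\label{main}
Let $c\ge0$ and $k\ge1$, and let $\varphi$ be a $\Delta_0$ formula.
\begin{enumerate}
\item {\bf Amplification:} There is a $\Delta_0$ formula $\psi$, whose parameters are $n$ and those of $\varphi$, such that $\ID(R)$ proves
\[n\ge1\wedge\Inj_\varphi\bigl(n+\lceil n/|n|^c\rceil,n\bigr)\ \to\ \exists z\le n^{98}\bigl(z\ge2\wedge\Inj_\psi(z^2,z)\bigr).\]
\item {\bf Equivalence:} The schemes $W_c$ and $W_{\rm sq}$ are equivalent over $\ID(R)$.
\item {\bf Provability:} $\ID(R)$ proves
\[n\ge1\wedge\bigl(n^{|n|_k}\text{ exists}\bigr)\ \to\ \neg\Inj_\varphi\bigl(n+\lceil n/|n|^c\rceil,n\bigr).\]
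In particular, $\ID(R)+G_k$ proves $W_c$.
\end{enumerate}
\end{thm}

\begin{proof}
Clause 1 is proved in Section \ref{amp}. It shows that $W_{\rm sq}$ implies $W_c$. The converse holds because $z^2\ge2z\ge z+\lceil z/|z|^c\rceil$ for $z\ge2$. This gives clause 2. Clause 3 is proved in Section \ref{square}.
\end{proof}

\section{Bootstrapping $\ID(R)$}\label{boot}

\subsection{How we reason}
We argue in an arbitrary model of $\ID(R)$, with a nonstandard element $n$, and put $\ell=|n|$. A number is {\bf small} if it is at most $\ell^e$ for some standard $e$. Smallness is only a way of speaking: every use of it involves a specific exponent.

{\bf Definable} means definable by a $\Delta_0$ formula with parameters. All our constructions are uniform, in that the defining formula of the result depends only on the defining formulas of the data and on the standard exponents involved. So the constructed objects may occur, with varying parameters, in induction formulas. A sequence of length $m$ over $[B]$ is identified with a number below $B^m$.

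\subsection{Short recursions}
\begin{fact}\label{rec}
Suppose that $B\ge2$ and that $B^{m+1}$ exists. Let $F$ be a definable function sending each $j\le m$ and each sequence of length $j$ over $[B]$ to an element of $[B]$. Then there is a unique sequence $v_0,\dots,v_m$ with $v_j=F(j,v_0\dots v_{j-1})$ for all $j\le m$. It is definable with $B^{m+1}$ as an additional parameter.
\end{fact}

\begin{proof}
That a number codes the first $j$ values is a $\Delta_0$ condition. Existence and uniqueness of such a code below $B^{m+1}$ follow by induction on $j$.
\end{proof}

In this section and in Section \ref{amp}, the number $B^{m+1}$ is always below a fixed power of $n$, so no additional parameter is needed.

\subsection{Small sums}
\begin{fact}\label{sums}
Let $m$ be small, and let $F$ be a definable function on $[m]$ whose values have a small bound. There is a definable $S$ with $S(0)=0$ and $S(j+1)=S(j)+F(j)$ for all $j<m$.
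\end{fact}

\begin{proof}
Put $w=\lfloor\sqrt\ell\rfloor$. For small $B$ we have $B^{w+1}\le n$. So Fact \ref{rec} defines the partial sums of any $w$ terms with a small bound.

Suppose that the partial sums of any $w^h$ consecutive terms have been defined. A partial sum of at most $w^{h+1}$ terms is obtained by adding the totals of at most $w$ complete blocks to a partial sum within the next block. The recursion equations are inherited. Since $m\le w^h$ for some standard $h$, finitely many such steps suffice.
\end{proof}

Linearity, monotonicity and the interchange of double sums now follow by $\Delta_0$ induction. Every definable subset of a small interval has a cardinality and a definable increasing enumeration. If a definable $g$ injects one such set into another, then counting the pairs $(u,g(u))$ in two ways shows that the first cardinality is at most the second. We call this the {\bf small pigeonhole principle}. Averages and Chebyshev's inequality over small sample spaces are also available, after clearing denominators.

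\subsection{Primes}
\begin{fact}[Paris, Wilkie and Woods \cite{PWW}]\label{pww}
There are standard positive integers $c_0,c_1$ with the following property. In any model of $\ID$, if $a$ is nonstandard and there is no prime between $a$ and $a^{c_0}$, then for some nonstandard $b\le a^{c_0}$ there is a definable injection of $[(c_1+1)b]$ into $[c_1b]$.
\end{fact}

If $a$ is small then so is $b$, and the small pigeonhole principle excludes such an injection. Hence {\em above every small number there is a small prime}.

\subsection{Fingerprints}
Let $Q>\ell$ be a small prime and let $x<2n$. Let $P^Q_x$ be the polynomial over the integers modulo $Q$ whose coefficients are the base $Q$ digits of $x$.

\begin{fact}\label{finger}
The value $P^Q_x(r)$ is definable. If $x,x'<2n$ are distinct, then $P^Q_x(r)=P^Q_{x'}(r)$ for at most $\ell$ values $r<Q$.
\end{fact}

\begin{proof}
Let $d_0$ be least with $Q^{d_0}\ge2n$. Then $d_0\le\ell$ and $Q^{d_0+1}\le n^2$. So Horner's rule is a recursion covered by Fact \ref{rec}.

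By induction on $d\le d_0$, every nonzero polynomial with $d$ coefficients has fewer than $d$ roots. The statement is $\Delta_0$, as such polynomials are numbers below $Q^d$. For the inductive step, take a root $r$ and divide by $X-r$, again using Fact \ref{rec}. The quotient is nonzero, has $d-1$ coefficients and vanishes at all other roots. Apply this bound to $P^Q_x-P^Q_{x'}$.
\end{proof}

\subsection{Truncation}
\begin{fact}\label{trunc}
Let $Y\subseteq[2n]$ be definable and let $t$ be small. One can define a number $y\le t$ and an injection $e:[y]\to Y$, both depending only on $n$, $t$ and the set $Y$, such that $y=t$ or $e$ is onto $Y$.
\end{fact}

\begin{proof}
Let $Q$ be the least prime above $(t+1)^2\ell$. Call a pair $(a,r)$ with $a\le2n$ and $r<Q$ {\em light} if the map $x\mapsto P^Q_x(r)$ is injective on $Y\cap[a]$ and takes at most $t$ values there. This is a $\Delta_0$ condition, because the values lie in the small interval $[Q]$. The pair $(0,0)$ is light.

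Take the greatest $a$ occurring in a light pair, and the least $r$ that goes with it. Let $y$ be the number of values, and let $e$ list $Y\cap[a]$ in increasing order of $P^Q_x(r)$.

Suppose that $y<t$ and $a<2n$. Then $Y\cap[a+1]$ is definably listed by $[y]$ or by $[y+1]$. By Fact \ref{finger} and small counting, at most $t^2\ell<Q$ points $r'$ give two of its elements the same fingerprint. So some $(a+1,r')$ is light, a contradiction. Hence $y=t$ or $a=2n$, as required.
\end{proof}

We call the range of $e$ the {\bf $t$-truncation} of $Y$. Through $e$, its definable subsets can be counted like subsets of $[y]$.

For $j\le t$, we say that $Y$ {\bf has at least $j$ elements} if $y\ge j$. This is a $\Delta_0$ statement. By the small pigeonhole principle, for integer $j$ it holds exactly when some definable function injects $[j]$ into $Y$.

\section{Some consequences}\label{cons}

Berarducci and Intrigila \cite{BI} proved in $\ID$ that the linear form of the weak pigeonhole principle, taken for all $\Delta_0$ formulas and all fixed rational $\varepsilon>0$, implies that every number is a sum of four squares.

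\begin{cor}\label{primes}
The infinitude of primes and Lagrange's four square theorem are provable in $\ID+W_{\rm sq}$. They are also provable in $\ID+G_k$, for every $k\ge1$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, both theories prove $W_1$, and hence the linear form. Apply Fact \ref{pww} and the result of \cite{BI}.
\end{proof}

Let $\PHP^m_n$ be the propositional formula saying that if every $u<m$ has some $v<n$ with $r_{uv}$, then two distinct $u$ share such a $v$.

We use the Paris--Wilkie translation \cite{PW85}; see \cite[Chapter 9]{Kra}. It replaces bounded quantifiers by conjunctions and disjunctions, the atoms involving $R$ by variables, and arithmetical atoms by their truth values. If $\ID(R)$ proves a $\Delta_0$ formula $\theta(\vec x)$, then the translations of its instances $\theta(\vec a)$ have Frege proofs of constant depth and of size polynomial in $\max\vec a$.

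\begin{cor}\label{frege}
Fix $c\ge0$, and let $m=n+\lceil n/|n|^c\rceil$.
\begin{enumerate}
\item For every $k\ge1$, the formulas $\PHP^m_n$ have Frege proofs of constant depth and size $n^{O(|n|_k)}$.
\item The formulas $\PHP^m_n$ have Frege proofs of constant depth and polynomial size if and only if the formulas $\PHP^{z^2}_z$, $z\ge2$, do.
\item The formulas $\PHP^m_n$ have Frege proofs of depth $O(\log^*n)$ that contain only polynomially many distinct subformulas.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\varphi(u,v)$ say that $v$ is least with $R(u,v)$. The negation of $\PHP^m_n$ yields the translation of $\Inj_\varphi(m,n)$ by a proof of constant depth and polynomial size.

For clause 1, translate Theorem \ref{main}(3), with the value of $n^{|n|_k}$ as an additional argument.

For clause 2, the direction from $m$ to $z^2$ pigeons is immediate. Conversely, translate Theorem \ref{main}(1), and refute each of the polynomially many resulting cases by substituting the translation of $\psi$ into a proof of $\PHP^{z^2}_z$.

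Clause 3 is proved at the end of Section \ref{square}.
\end{proof}

\section{Amplification}\label{amp}

We prove Theorem \ref{main}(1). For standard $n$ its hypothesis is false, by the finite pigeonhole principle. So fix a model, a nonstandard $n$, and a definable injection
\[f:\bigl[n+\lceil n/\ell^c\rceil\bigr]\to[n].\]

\subsection{Preliminary insights}
We cannot count the pigeons, but we can count a small sample of them. We impose $K$ hash tests, each of which keeps a fraction $1/D$ of the numbers. The tests are chosen so that exactly $T'$ pigeons pass all of them, while at most $T$ holes do, where $T<T'$ are small.

We now move the tests from the pigeons to the holes, one at a time. Dropping a test on $x$ should multiply the size of the sample by about $D$. Imposing a test on $f(x)$ should divide it by about $D$. If all $2K$ tests behaved in this way, we would end with more than $T$ pigeons in $T$ holes, which $\ID(R)$ can refute.

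So, in every tuple of seeds for the tests, some seed misbehaves. But once the other seeds are given, few values of a seed misbehave. That seed therefore has a short description in terms of the others. Repeatedly replacing such a seed by a fresh one compresses a string of seeds by a constant factor in length.

\subsection{Parameters}
Let $D$ be the least prime above $\ell^{2c+9}$. It is small. Choose $K$ with $D^{K+2}\le n<D^{K+3}$, and put
\[T=\lfloor n/D^K\rfloor+1,\qquad T'=T+\Bigl\lceil\frac{T}{2\ell^c}\Bigr\rceil,\qquad \Delta=\frac{T}{\ell^{c+2}},\qquad E=6\ell^{2c+7}D^5.\]
Then $K\ge1$, $\ 2K\le\ell$, $\ D^2<T\le D^3$ and $T'\le2T$. Moreover,
\begin{equation}\label{slack}
2K\Delta\le\frac{T}{\ell^{c+1}}<T'-T
\qquad\text{and}\qquad
2KE\le6\ell^{2c+8}D^5\le D^6.
\end{equation}
We have $n<TD^K\le n(1+D^{-2})$, and therefore
\[T'D^K\le n\,(1+D^{-2})\Bigl(1+\frac1{2\ell^c}+D^{-2}\Bigr)\le n\Bigl(1+\frac1{\ell^c}\Bigr)\le2n.\]
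So $f$ restricts to an injection of $[T'D^K]$ into $[TD^K]$. From now on, a {\bf pigeon} is an element of $[T'D^K]$.

\subsection{Tests}
For $x<T'D^K$ and $0\le i\le K$, the {\bf $i$-prefix} of $x$ is $x^{(i)}=\lfloor x/D^{K-i}\rfloor$. For $i\ge1$, let $x_i\in[D]$ be the last base $D$ digit of $x^{(i)}$, so that $x^{(i)}=Dx^{(i-1)}+x_i$.

A {\bf seed} is a tuple $\sigma=(r_1,r_2,r_3,a_1,a_2,a_3,b)\in[D]^7$. For $1\le i\le K$, we say that $x$ {\bf passes test $i$ under $\sigma$} if
\[x_i\equiv b+\sum_{\nu=1}^3a_\nu\,P^D_{x^{(i-1)}}(r_\nu)\pmod D.\]
This relation is definable by Fact \ref{finger}.

\subsection{Junior lemmas}
\begin{lemma}\label{det}
Fix a sequence of seeds, one for each test.
\begin{enumerate}
\item If two numbers have the same $i$-prefix and both pass all tests $j>i$, then they are equal.
\item There is a definable function assigning to each $a<T'$ a number that has $0$-prefix $a$ and passes all tests.
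\end{enumerate}
\end{lemma}

\begin{proof}
Passing test $j$ determines the digit $x_j$ from $x^{(j-1)}$. Clause 1 follows by induction on $j$. For clause 2, generate the digits by Fact \ref{rec}.
\end{proof}

\begin{lemma}\label{cheb}
Let $1\le i\le K$. Let $U\subseteq[T'D^K]$ be definably listed, without repetitions, by $[y]$, where $y\le2TD$. Suppose that the elements of $U$ have pairwise distinct $i$-prefixes. Let $Z(\sigma)$ be the number of elements of $U$ passing test $i$ under $\sigma$. Then at most $E$ seeds $\sigma$ make $Z(\sigma)$ differ from $y/D$ by more than $\Delta$.
\end{lemma}

\begin{proof}
All sums below are small sums. Each $x$ passes for exactly one value of $b$, given the other six components of the seed. So the mean of $Z$ over all $D^7$ seeds is $y/D$.

Consider distinct $x,x'\in U$. If their $(i-1)$-prefixes are equal, then $x_i\ne x'_i$, and they never both pass.

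Suppose that the $(i-1)$-prefixes differ. By Fact \ref{finger}, there are at most $\ell^3$ triples $(r_1,r_2,r_3)$ at which the two prefixes have the same three fingerprints. For each such triple, at most $D^3$ choices of $(a_1,a_2,a_3,b)$ let both numbers pass. For every other triple, passing imposes two independent linear equations on these four unknowns, and there are $D^2$ solutions. Thus the fraction of seeds under which both numbers pass is at most $D^{-2}+\ell^3D^{-4}$.

Using $y\le2TD$ and $T>D^2$, we conclude that the variance of $Z$ is at most
\[\frac yD+\frac{y^2\ell^3}{D^4}\ \le\ 2T+\frac{4\ell^3T^2}{D^2}\ \le\ \frac{6\ell^3T^2}{D^2}.\]
By Chebyshev's inequality, the number of seeds with deviation greater than $\Delta$ is at most
\[D^7\cdot\frac{6\ell^3T^2}{D^2\Delta^2}=6\ell^{2c+7}D^5=E.\qedhere\]
\end{proof}

\subsection{Configurations}
A {\bf configuration} is a tuple $s=(\sigma_1,\dots,\sigma_K,\tau_1,\dots,\tau_K)$ of $2K$ seeds. It is coded by a number below $D^{14K}\le n^{14}$. Given $s$, define conditions on a pigeon $x$, for $1\le j\le K$:
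\begin{align*}
A_j(x)&:\quad x\text{ passes test }j\text{ under }\sigma_j,\\
B_j(x)&:\quad f(x)\text{ passes test }K+1-j\text{ under }\tau_j.
\end{align*}
Next define the following sets of pigeons:
\begin{align*}
X_i&=\{x:\ A_j(x)\text{ for all }j>i,\text{ and }B_j(x)\text{ for all }j\le i\}&&(0\le i\le K),\\
Y_i&=\{x:\ A_j(x)\text{ for all }j>i,\text{ and }B_j(x)\text{ for all }j<i\}&&(1\le i\le K).
\end{align*}
Observe that
\begin{equation}\label{split}
X_{i-1}=\{x\in Y_i:A_i(x)\}\qquad\text{and}\qquad X_i=\{x\in Y_i:B_i(x)\},
\end{equation}
and that $Y_i$ depends on neither $\sigma_i$ nor $\tau_i$.

Let $Y_i^*$ be the $T'D$-truncation of $Y_i$, and let $y_i$ be its size. Let $u_i$ be the number of its elements satisfying $A_i$, and $v_i$ the number satisfying $B_i$. The coordinate $\sigma_i$ is {\bf exceptional} in $s$ if $u_i$ differs from $y_i/D$ by more than $\Delta$. The coordinate $\tau_i$ is {\bf exceptional} in $s$ if $v_i$ does. These notions are definable, uniformly in $s$ and $i$.

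\subsection{Senior lemmas}
\begin{lemma}\label{thin}
Fix one of the $2K$ coordinates, and fix the values of all other coordinates. Then at most $E$ values of the chosen coordinate make it exceptional.
\end{lemma}

\begin{proof}
Let the coordinate be $\sigma_i$ or $\tau_i$. The set $Y_i$, and hence $Y_i^*$, does not depend on it. Also $y_i\le T'D\le2TD$.

The elements of $Y_i^*$ pass all tests $j>i$, under the seeds $\sigma_j$. By Lemma \ref{det}(1), their $i$-prefixes are distinct. For the coordinate $\sigma_i$, apply Lemma \ref{cheb} to $Y_i^*$ and test $i$.

The images of these elements under $f$ are distinct, since $f$ is injective. They pass all tests with numbers greater than $K+1-i$, under the seeds $\tau_1,\dots,\tau_{i-1}$. By Lemma \ref{det}(1), their $(K+1-i)$-prefixes are distinct. For the coordinate $\tau_i$, apply Lemma \ref{cheb} to $f(Y_i^*)$ and test $K+1-i$.
\end{proof}

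\begin{lemma}\label{cover}
Every configuration has an exceptional coordinate.
\end{lemma}

\begin{proof}
Suppose that $s$ has none. We show by induction on $i\le K$ that
\begin{equation}\label{inv}
X_i\text{ has at least }T'-2i\Delta\text{ elements.}
\end{equation}
This is a $\Delta_0$ statement, understood as explained after Fact \ref{trunc}, with $t=T'D$. For $i=0$ it follows from Lemma \ref{det}(2).

Assume (\ref{inv}) for $i-1$. By (\ref{split}), the set $X_i$ has at least $v_i$ elements. By Fact \ref{trunc} there are two cases.
\begin{itemize}
\item If $Y_i^*=Y_i$, then $u_i$ counts all of $X_{i-1}$, so $u_i\ge T'-2(i-1)\Delta$. Both $u_i$ and $v_i$ are within $\Delta$ of $y_i/D$. Hence $v_i\ge T'-2i\Delta$.
\item If $y_i=T'D$, then $v_i\ge T'-\Delta\ge T'-2i\Delta$.
\end{itemize}
This proves (\ref{inv}).

By (\ref{slack}), the set $X_K$ has at least $T+1$ elements. For $x\in X_K$, the number $f(x)$ passes all $K$ tests. By Lemma \ref{det}(1) and the injectivity of $f$, the map $x\mapsto f(x)^{(0)}$ is injective on $X_K$. Its values lie in $[T]$. This contradicts the small pigeonhole principle.
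\end{proof}

\subsection{Main lemma}
\begin{lemma}\label{compress}
Let $N=D^{14K}$. There is a definable injection of $[N^8]$ into $[N^7]$.
\end{lemma}

\begin{proof}
Put $J=14K$. There are $N$ configurations, and $D^{7J}=N^7$ sequences of $J$ seeds. So we can read an element of $[N^8]$ as an {\em input}, consisting of a configuration $s^0$ and seeds $w_0,\dots,w_{J-1}$.

For $j=0,\dots,J-1$, pass from $s^j$ to $s^{j+1}$ as follows.
\begin{enumerate}
\item Let $i_j\in[2K]$ be the first exceptional coordinate of $s^j$. It exists by Lemma \ref{cover}.
\item Keeping the other coordinates fixed, list in increasing order the values that make coordinate $i_j$ exceptional. Let $\rho_j$ be the position of its present value in this list, counting from $0$. By Lemma \ref{thin}, $\rho_j<E$.
\item Obtain $s^{j+1}$ from $s^j$ by overwriting coordinate $i_j$ with $w_j$.
\end{enumerate}
The {\em record} of step $j$ is the number $i_jE+\rho_j$. By (\ref{slack}), it is below $D^6$. The {\em output} consists of $s^J$ and the $J$ records, and is coded by a number below $N\cdot D^{6J}=N^7$.

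We check that the output is definable from the input. The sequence of all configurations $s^j$ would be too long to code, but it is not needed. The configuration $s^j$ is definable from the input and the first $j$ records. Indeed, its coordinate $i$ is $w_h$ for the greatest $h<j$ with $i_h=i$, and is the initial value if there is no such $h$. So each record is a definable function of the input and the preceding records. (On sequences of records that do not come from the process, give this function arbitrary default values where necessary.) The sequence of records now exists and is definable by Fact \ref{rec}, since $(D^6)^{J+1}$ is below a fixed power of $n$.

Finally, suppose that two inputs have the same output. We show, by downward induction on $j$, that they have the same $s^j$ and the same $w_j,\dots,w_{J-1}$. For $j=J$ this is given. Suppose it holds for $j+1$. The common record of step $j$ gives $i_j$ and $\rho_j$. The seed $w_j$ is coordinate $i_j$ of $s^{j+1}$. The other coordinates of $s^j$ are those of $s^{j+1}$. They determine the list in item 2, and $\rho_j$ then determines the remaining coordinate of $s^j$. At $j=0$ we find that the inputs are equal.
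\end{proof}

\subsection{Conclusive steps}
Regard an element of $[N^{14}]$ as a string of $14$ digits in base $N$. Applying the injection of Lemma \ref{compress} to the first eight digits shortens the string by one digit, injectively. Seven such applications give a definable injection of $[N^{14}]$ into $[N^7]$. Put
\[z=N^7=D^{98K}.\]
Then $2\le z\le n^{98}$, and we have injected $[z^2]$ into $[z]$.

All auxiliary numbers were definable from $n$, and all quantifiers were bounded by fixed powers of $n$. The resulting formula $\psi$ depends only on $\varphi$ and $c$, and not on the model. By the completeness theorem, Theorem \ref{main}(1) follows.

\section{The square form}\label{square}

\subsection{Walks}
The bound in this section is that of Paris, Wilkie and Woods \cite{PWW}. We include a proof, partly because Corollary \ref{frege}(3) depends on its structure.

Suppose that $z\ge2$ and that $p:[z]\times[z]\to[z]$ is a definable injection. Define $\pi_0,\pi_1:[z]\to[z]$ by $\pi_b(p(u_0,u_1))=u_b$, with value $0$ outside the range of $p$. A {\bf word} is a bit string of length at most $|z|$. Words are coded by numbers below $4z$.

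For $\lambda\le|z|$, a {\bf walk function of reach $\lambda$} is a definable function $V(s,w)$, for $s<z$ and words $w$ of length at most $\lambda$, such that
\[V(s,\text{empty word})=s\qquad\text{and}\qquad V(s,wb)=\pi_b(V(s,w)).\]

\begin{lemma}\label{code}
Let $V$ be a walk function of reach $\lambda$. For every definable function $F$ from the words of length $\lambda$ into $[z]$, there is $s<z$ with $V(s,w)=F(w)$ for all these words.
\end{lemma}

\begin{proof}
Induction on the length of $w$ gives $V(s,bw)=V(\pi_b(s),w)$. We now prove the following $\Delta_0$ statement by induction on $h\le\lambda$: for every word $u$ of length $\lambda-h$ there is $s<z$ with $V(s,w)=F(uw)$ for all $w$ of length $h$.

For $h=0$ take $s=F(u)$. For the inductive step, take $s_0$ and $s_1$ that work for $u0$ and $u1$, and let $s=p(s_0,s_1)$.
\end{proof}

\begin{lemma}\label{extend}
Let $\lambda'\le|z|$. From a walk function $V$ of reach $|\lambda'|$ one can define a walk function $V'$ of reach $\lambda'$.
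\end{lemma}

\begin{proof}
Write each $j\le\lambda'$ as a word of length $|\lambda'|$. For a word $w=w_0\dots w_{h-1}$ with $h\le\lambda'$, let $V'(s,w)=y$ mean that some $t<z$ satisfies
\[V(t,0)=s,\qquad V(t,j+1)=\pi_{w_j}(V(t,j))\ \text{ for all }j<h,\qquad V(t,h)=y.\]
Any two such $t$ give the same values $V(t,j)$ for $j\le h$, by induction on $j$. So $y$ is unique.

Existence of $t$ is proved by induction on $h$. The case $h=0$ follows from Lemma \ref{code}. Given $t$ for $w$, apply Lemma \ref{code} to the function that agrees with $V(t,\cdot)$ except that it has the value $\pi_b(V(t,h))$ at $h+1$. This gives a witness for $wb$, and also proves the required recursion equation.
\end{proof}

\begin{lemma}\label{diag}
There is no walk function of reach $|z|$.
\end{lemma}

\begin{proof}
Suppose that $V$ is one, and write each $u<z$ as a word of length $|z|$. Let $F(u)=1$ if $u<z$ and $V(u,u)=0$, and let $F$ be $0$ on all other words of that length. The number $s$ given by Lemma \ref{code} satisfies $V(s,s)=F(s)\ne V(s,s)$.
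\end{proof}

\subsection{Conclusive steps}
\begin{proof}[Proof of Theorem \ref{main}(3)]
Suppose that $n^{|n|_k}$ exists and that $\varphi$ defines an injection as in the statement. By clause 1, there is a definable injection $p$ as above, with $2\le z\le n^{98}$.

Put $L=|z|_k$. We have $|z|\le98|n|$, and $|98a|\le98|a|$ for all $a\ge1$. Hence $L\le98|n|_k$. So $z^{L+1}$ is bounded by a fixed power of $n^{|n|_k}$, and exists.

By Fact \ref{rec}, there is a walk function of reach $L$. Applying Lemma \ref{extend} $k-1$ times gives one of reach $|z|$. This contradicts Lemma \ref{diag}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{frege}(3)]
As in the proof of clause 2 of that corollary, it suffices to refute the existence of $p$ for each $z$ with $2\le z\le n^{98}$. Choose $k=O(\log^*n)$ with $|z|_k=2$. A walk function of reach $2$ is explicitly definable from $p$.

Lemmas \ref{extend} and \ref{diag} use no growth axiom. They are theorems of $\ID$ with relation symbols for the graphs of $p$ and $V$, so their translations have proofs of constant depth and polynomial size.

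Use the translation of Lemma \ref{extend} $k-1$ times, each time substituting the formulas of the previous stage for the atoms of $V$. Finish with the translation of Lemma \ref{diag}. Each stage adds a constant to the depth, and adds polynomially many distinct subformulas.
\end{proof}

\subsection{What remains}
Amplification uses no growth axiom. The only use of one is to obtain the first walk function, and the number of applications of Lemma \ref{extend} after that must be standard. A proof of $W_{\rm sq}$ in $\ID$ would now answer Wilkie's question affirmatively. In the other direction, a superpolynomial lower bound for constant depth proofs of $\PHP^{2n}_n$ would now give one for $\PHP^{n^2}_n$. We have neither a proof nor such a lower bound.

\begin{thebibliography}{99}
\bibitem{Ajt} M. Ajtai. The complexity of the pigeonhole principle. {\em Combinatorica} 14 (1994), 417--433.
\bibitem{Ats} A. Atserias. Improved bounds on the weak pigeonhole principle and infinitely many primes from weaker axioms. {\em Theoretical Computer Science} 295 (2003), 27--39.
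\bibitem{BI} A. Berarducci and B. Intrigila. Combinatorial principles in elementary number theory. {\em Annals of Pure and Applied Logic} 55 (1991), 35--50.
\bibitem{BBPRS} J. Buresh-Oppenheim, P. Beame, T. Pitassi, R. Raz and A. Sabharwal. Bounded-depth Frege lower bounds for weaker pigeonhole principles. {\em SIAM Journal on Computing} 34 (2004), 261--276.
\bibitem{HP} P. H\'ajek and P. Pudl\'ak. {\em Metamathematics of First-Order Arithmetic}. Springer, 1993.
\bibitem{cla11} G. Japaridze. Build your own clarithmetic I: Setup and completeness. {\em Logical Methods in Computer Science} 12(3:8) (2016), 1--59.
\bibitem{baby} G. Japaridze. Do not throw out the baby: Clarithmetics as alternatives to weak arithmetics. arXiv:2603.26040, 2026.
\bibitem{Jer07} E. Je\v{r}\'abek. On independence of variants of the weak pigeonhole principle. {\em Journal of Logic and Computation} 17 (2007), 587--604.
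\bibitem{Jer09} E. Je\v{r}\'abek. Approximate counting by hashing in bounded arithmetic. {\em Journal of Symbolic Logic} 74 (2009), 829--860.
\bibitem{Kra} J. Kraj\'{\i}\v{c}ek. {\em Bounded Arithmetic, Propositional Logic, and Complexity Theory}. Cambridge University Press, 1995.
\bibitem{MPW} A. Maciel, T. Pitassi and A. Woods. A new proof of the weak pigeonhole principle. {\em Journal of Computer and System Sciences} 64 (2002), 843--872.
\bibitem{Mos} R. Moser. A constructive proof of the Lov\'asz local lemma. {\em Proceedings of STOC 2009}, 343--350.
\bibitem{Par} R. Parikh. Existence and feasibility in arithmetic. {\em Journal of Symbolic Logic} 36 (1971), 494--508.
\bibitem{PW85} J. Paris and A. Wilkie. Counting problems in bounded arithmetic. In {\em Methods in Mathematical Logic}, Lecture Notes in Mathematics 1130, Springer, 1985, 317--340.
\bibitem{PW87} J. Paris and A. Wilkie. Counting $\Delta_0$ sets. {\em Fundamenta Mathematicae} 127 (1987), 67--76.
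\bibitem{PWW} J. Paris, A. Wilkie and A. Woods. Provability of the pigeonhole principle and the existence of infinitely many primes. {\em Journal of Symbolic Logic} 53 (1988), 1235--1244.
\bibitem{Sip} M. Sipser. A complexity theoretic approach to randomness. {\em Proceedings of STOC 1983}, 330--335.
\bibitem{Sto} L. Stockmeyer. On approximation algorithms for \#P. {\em SIAM Journal on Computing} 14 (1985), 849--861.
\bibitem{Tha} N. Thapen. A model-theoretic characterization of the weak pigeonhole principle. {\em Annals of Pure and Applied Logic} 118 (2002), 175--195.
\bibitem{Wil} A. Wilkie. Some results and problems on weak systems of arithmetic. In {\em Logic Colloquium '77}, North-Holland, 1978, 285--296.
\bibitem{Woo} A. Woods. {\em Some Problems in Logic and Number Theory, and Their Connections}. PhD thesis, University of Manchester, 1981.
\end{thebibliography}

\end{document}
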